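\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\dd}{\mathbf d}
\newcommand{\tup}{\mathbf p}
\newcommand{\capa}{\mathbf D}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\gl}{\mathfrak g}
\newcommand{\sa}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\rk}{\operatorname{\mathbf{rk}}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
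\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\bl}{BL}
\DeclareMathOperator{\opcap}{cap}

\begin{document}
\title[Sharp exponents for the capacity of quiver representations]{Sharp exponents for the capacity of quiver representations and Brascamp-Lieb constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a bipartite quiver, $\dd$ a dimension vector, and $\sigma$ a real weight orthogonal to $\dd$. We prove a sharp quantitative form of the structure theorem of Chindris and Derksen for the capacity of quiver representations. The least condition number of a gaussian $\delta$-near-extremiser for a semi-stable representation has exact order $\delta^{1-L}$, where $L$ is its Loewy length. For every $(Q,\dd,\sigma)$ we determine the optimal H\"older exponent of the capacity, both on the semi-stable locus and on the whole representation space. On the semi-stable locus it is governed by the longest cycle of extensions between stable factors.

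In particular, Brascamp-Lieb constants on $\RR^d$, $d\ge2$, are locally H\"older continuous of exponent $2/d$ on feasible data, and the capacity of completely positive operators on $n\times n$ matrices is locally H\"older continuous of exponent $1/n$. Both exponents are best possible. We also show that gaussian extremisers are unique exactly when the representation is stable, with no hypothesis on its endomorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Consider matrices $V_j\in\RR^{d_j\times d}$ and exponents $p_j>0$, $1\le j\le m$, with $\sum_jp_jd_j=d$. The Brascamp-Lieb (BL) constant $\bl(V,\tup)$ is the least $C\le\infty$ such that
$$
\int_{\RR^d}\prod_{j=1}^m(f_j\circ V_j)^{p_j}\le C\prod_{j=1}^m\Big(\int_{\RR^{d_j}}f_j\Big)^{p_j}
$$
for all integrable $f_j\ge0$. The datum is \emph{feasible} if this constant is finite. By Lieb's theorem \cite{Lie90} it suffices to test gaussians, so that
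\begin{equation}\label{lieb}
\bl(V,\tup)^{-2}=\inf_{Y_j\succ0}\frac{\det\big(\sum_jp_jV_j^TY_jV_j\big)}{\prod_j\det(Y_j)^{p_j}}.
\end{equation}

Chindris and Derksen \cite{CD19} showed that this infimum and the capacity of a completely positive operator are instances of one invariant, the capacity of a quiver representation. Their main theorem \cite[Theorem 2]{CD19} extends the structure theory of Bennett, Carbery, Christ and Tao \cite{BCCT08} to bipartite quivers with integral weights. It says that the infimum is attained exactly for polystable representations, and it gives a character formula and a factorization for the capacity. Both formulas are obtained by passing to a limit, using the continuity of the capacity. This raises two quantitative questions. When no extremiser exists, how degenerate must a near-extremiser be? And what is the modulus of continuity of the capacity?

The BL constant is continuous, but in general not differentiable \cite{BBCF17}; it is analytic on simple data, as noted in \cite{BBFL18}. In their proof of the nonlinear BL inequality, Bennett, Bez, Buschenhenke, Cowling and Flock produced gaussian $\delta$-near-extremisers of size at most a power of $1/\delta$, and deduced local H\"older continuity \cite[Theorems 1.3 and 5.2, Corollary 1.4]{BBBCF20}. They describe improving the latter result as a challenging problem. Bez, Gauvan and Tsuji \cite{BGT25} proved the analogous results for operator capacity and extended them to quiver data. For operators with integer Kraus matrices, polynomial bounds on near-minimisers appear earlier in \cite[Theorem 6.1]{AGLOW18}. Recently Chindris and Derksen \cite{CD26} showed that the capacity is semi-algebraic for rational exponents. None of these works identifies the optimal exponents.

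In this paper, we answer both questions for all bipartite quivers, dimension vectors and real weights.

\subsection{Our results}
We work over $\FF=\RR$ or $\CC$. Let $Q$ be a quiver whose arrows $a:ta\to ha$ all go from a set of sources $Q_0^+$ to a set of sinks $Q_0^-$. Fix a dimension vector $\dd$ with positive entries, and a weight $\sigma\in\RR^{Q_0}$ that is positive on $Q_0^+$, negative on $Q_0^-$, and satisfies $\sigma\cdot\dd=0$. The group $G=\prod_{q\in Q_0}\GL(\dd(q),\FF)$ acts on $\rep(Q,\dd)=\prod_a\FF^{\dd(ha)\times\dd(ta)}$ by $(g\cdot V)(a)=g(ha)V(a)g(ta)^{-1}$. Put $\chi(g)=\prod_q|\det g(q)|^{\sigma(q)}$.

For a tuple $Y=(Y_w)_{w\in Q_0^-}$ of positive definite matrices, set
$$
M_v=\sum_{ta=v}|\sigma(ha)|\,V(a)^*Y_{ha}V(a),\qquad
\capa(V;Y)=\frac{\prod_{v\in Q_0^+}\det(M_v)^{\sigma(v)}}{\prod_{w\in Q_0^-}\det(Y_w)^{|\sigma(w)|}}.
$$
The \emph{capacity} is $\capa(V)=\inf_Y\capa(V;Y)$; compare \cite{CD19}. If $\capa(V)>0$, a minimising $Y$ is called a \emph{gaussian extremiser}. We say that $V$ is \emph{geometric} if
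$$
\sum_{ta=v}|\sigma(ha)|\,V(a)^*V(a)=I\quad(v\in Q_0^+),\qquad
\sum_{ha=w}\sigma(ta)\,V(a)V(a)^*=I\quad(w\in Q_0^-),
$$
and we write $\G(V)$ for the set of $g\in G$ such that $g\cdot V$ is geometric.

A representation $V$ with $\sigma\cdot\ddim V=0$ is \emph{semi-stable} if $\sigma\cdot\ddim U\le0$ for all subrepresentations $U$. It is \emph{stable} if $V\neq0$ and the inequality is strict for $U\ne0,V$, and \emph{polystable} if it is a direct sum of stable representations. The semi-stable representations form an abelian category of finite length whose simple objects are the stable ones \cite{Kin94}. We write $\rep^{ss}$ for the semi-stable locus in $\rep(Q,\dd)$.

We begin with the qualitative theory.

\begin{theorem}\label{structure}
Let $V\in\rep(Q,\dd)$.
\begin{enumerate}
\item (\textbf{Positivity}) $\capa(V)>0$ if and only if $V$ is semi-stable.
\item (\textbf{Factorization}) If $V$ is block upper triangular with diagonal blocks $V_1,V_2$ and $\sigma\cdot\ddim V_1=0$, then $\capa(V)=\capa(V_1)\capa(V_2)$.
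\item (\textbf{Existence and character formula}) $V$ is polystable if and only if $\G(V)\neq\emptyset$, if and only if $V$ has a gaussian extremiser. In that case $\capa(V)=\chi(g)^2$ for all $g\in\G(V)$, and the extremisers are the tuples $(g(w)^*g(w))_w$ with $g\in\G(V)$.
\item (\textbf{Uniqueness}) $V$ has a gaussian extremiser which is unique up to scaling if and only if $V$ is stable.
\end{enumerate}
\end{theorem}

For integral weights and $\FF=\RR$ this is in \cite{CD19}, except that uniqueness is proved there under the extra hypothesis $\End(V)=\RR$. The classical BL case is in \cite{BCCT08}, and much of (3) for real exponents is in \cite{CD26}. The proof follows the ideas of Kempf--Ness \cite{KN79} and King \cite{Kin94}. We include it because our main theorem is built on it.

The main theorem involves the following invariants.
\begin{itemize}
\item The \emph{Loewy length} $L(V)$ of a semi-stable $V$ is the least $L$ for which there is a filtration $0=V_0\subset\dots\subset V_L=V$ with polystable quotients.
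\item Let $W=S_1\oplus\dots\oplus S_\ell$ with all $S_i$ stable, repetitions allowed. Let $\Gamma(W)$ be the directed graph on $[\ell]=\{1,\dots,\ell\}$ with an edge $i\to j$ whenever $i\ne j$ and $\Ext^1(S_i,S_j)\neq0$. Paths and cycles are directed and have no repeated vertices. Let $\lambda(W)$ be the largest number of vertices on a path, and $c(W)$ the largest length of a cycle, with $c(W)=1$ if there is none. Let $\lambda$ and $c$ be their maxima over all polystable $W\in\rep(Q,\dd)$.
\item Let $\gamma$ be the least positive value of $-\sigma\cdot\ddim U$, where $U$ is a subrepresentation of some member of $\rep^{ss}$. A line at a sink shows that positive values occur.
\end{itemize}
For a tuple of invertible matrices put $\cond(Y)=\max_w\|Y_w\|_{\rm op}\cdot\max_w\|Y_w^{-1}\|_{\rm op}$. For semi-stable $V$ define
$$
\kappa(V,\delta)=\inf\{\cond(Y)\mid\capa(V;Y)\le(1+\delta)\capa(V)\},\qquad0<\delta\le1.
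$$

\begin{theorem}\label{main}
Assume that $\rep^{ss}\neq\emptyset$.
\begin{enumerate}
\item (\textbf{Near-extremisers: the exact rate}) For every $V\in\rep^{ss}$ there is $C$ such that
$$
C^{-1}\delta^{1-L(V)}\le\kappa(V,\delta)\le C\delta^{1-L(V)}\qquad\text{for all }0<\delta\le1.
$$
\item (\textbf{Near-extremisers: uniformity}) For every compact $\KK\subset\rep^{ss}$ there is $C$ such that $\kappa(V,\delta)\le C\delta^{1-\lambda}$ for all $V\in\KK$ and $0<\delta\le1$. Moreover $\lambda=\max_{V\in\rep^{ss}}L(V)$, so the exponent is optimal.
\item (\textbf{Regularity on the semi-stable locus}) Let $W$ be polystable. If $c(W)=1$, then $\capa$ is real-analytic near $W$. If $c(W)\ge2$, then $\capa$ is H\"older continuous of exponent $2/c(W)$ near $W$, and on no neighbourhood of $W$ is it differentiable or H\"older continuous of larger exponent. On $\rep^{ss}$, the capacity is real-analytic if $c=1$, and otherwise its optimal local H\"older exponent is $2/c$.
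\item (\textbf{Regularity on the representation space}) The capacity is H\"older continuous on bounded subsets of $\rep(Q,\dd)$ with exponent
$$
\alpha=\min\{1,\ 2/c,\ 2\gamma\},
$$
and this fails for every larger exponent.
\end{enumerate}
\end{theorem}

The case $L(V)=1$ of (1) corresponds to the existence of extremisers. Part (4) makes the factorization stable under perturbation: if $\sigma\cdot\ddim V_1=0$, then on bounded sets
$$
\Big|\capa\begin{pmatrix}V_1&X\\E&V_2\end{pmatrix}-\capa(V_1)\capa(V_2)\Big|\le C\|E\|^\alpha.
$$
It also shows that $\capa$ is constant on closures of $\ker\chi$-orbits, which extends the character formula of \cite{CD19} for such closures to real weights. In the two classical settings we obtain the following.

\begin{corollary}\label{classical}
\begin{enumerate}
\item Let $d\ge2$. For all $d_j$ and $\tup$, the function $\bl(\cdot,\tup)$ is locally H\"older continuous of exponent $2/d$ on feasible data, and $\kappa(V,\delta)\le C\delta^{1-d}$ on compact sets of feasible data. If $m>d$, $d_j=1$ and $p_j=d/m$ for all $j$, then $c=\lambda=\gcd(d,m)$. In particular, taking $m=2d$, both exponents are optimal.
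\item Let $n\ge2$. For completely positive operators $T$ on $\CC^{n\times n}$, the function $\opcap(T)=\inf_{Y\succ0}\det T(Y)/\det Y$ is H\"older continuous of exponent $1/n$ on bounded sets. Uniformly on bounded sets and for $0<\delta\le1$, there is $Y$ with $\det T(Y)/\det Y\le\opcap(T)+\delta$ and $\cond(Y)\le C\delta^{1-n}$. Both exponents are optimal.
\end{enumerate}
\end{corollary}

Like \cite{BBCF17,BBBCF20,BGT25}, we diagonalise a near-minimiser. However, we first pass to a slice at a polystable point, in the spirit of Luna's theorem \cite{Lun73} and of local quivers \cite{ALB03}. On the slice, only the edges of $\Gamma(W)$ matter. The key step, Proposition \ref{key}, replaces the logarithms of the eigenvalues of a near-minimiser by shortest-path distances in $\Gamma(W)$, and then controls the first-order error by a cut inequality. The asymptotics of the Kempf--Ness gradient flow, a related but different problem, are determined in \cite{HKKP23}. Stability for non-gaussian inputs is studied in \cite{AF26}.

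\section{The Kempf-Ness function and geometric data}\label{sec-KN}
Let $K\subset G$ be the subgroup of tuples of orthogonal or unitary matrices, $\gl$ the Lie algebra of $G$, and $\sa\subset\gl$ the self-adjoint part. All spaces of matrices carry the inner product $\operatorname{Re}\tr(XY^*)$. We regard elements of $\gl$, and the maps $V(a)$, as operators on $\bigoplus_q\FF^{\dd(q)}$. Thus $A\cdot V=AV-VA$ for $A\in\gl$, and $\End(V)=\{A\mid A\cdot V=0\}$. For a projection $P\in\sa$, let $\rk P$ be the dimension vector of its image. For $g\in G$ we have $\|g\cdot V\|\le\cond(g)\|V\|$.

Put $N=\sum_{v\in Q_0^+}\sigma(v)\dd(v)$, and define
$$
F(V,g)=\|g\cdot V\|^2+2\log\chi(g),\qquad\Phi(V)=\inf_{g\in G}F(V,g)\in[-\infty,\infty).
$$
We use the same notation for other dimension vectors orthogonal to $\sigma$. The function $\Phi$ is upper semicontinuous. We have $F(V,kg)=F(V,g)$ for $k\in K$, and
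\begin{equation}\label{cocycle}
F(V,gh)=F(h\cdot V,g)+2\log\chi(h),\qquad\Phi(V)=\Phi(h\cdot V)+2\log\chi(h).
\end{equation}
Let $V^\sigma(a)=|\sigma(ta)\sigma(ha)|^{1/2}V(a)$. The map $V\mapsto V^\sigma$ is the action of a fixed central element of $G$. For $\Phi(V)>-\infty$ put
$$
\kappa_F(V,\delta)=\inf\{\cond(g)^2\mid F(V,g)\le\Phi(V)+\delta\}.
$$
By \eqref{cocycle}, replacing $V$ by $h\cdot V$ changes $\kappa_F$ by a factor of at most $\cond(h)^2$.

\begin{lemma}\label{compare}
Let $g\in G$ and $Y_w=g(w)^*g(w)$. Then $\capa(V;Y)\le e^{F(V^\sigma,g)-N}$, with equality if and only if $g(v)^*g(v)=M_v$ for all sources $v$. Moreover $\capa(V)=e^{\Phi(V^\sigma)-N}$. If $\capa(V)>0$, then
$$
\kappa(V,\delta)\le\kappa_F(V^\sigma,\log(1+\delta))\le C_V\,\kappa(V,\delta).
$$
\end{lemma}

\begin{proof}
With $X_v=g(v)^*g(v)$,
$$
F(V^\sigma,g)=\sum_v\sigma(v)\big(\tr(X_v^{-1}M_v)+\log\det X_v\big)-\sum_w|\sigma(w)|\log\det Y_w.
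$$
The infimum of the bracket over $X_v\succ0$ is $\dd(v)+\log\det M_v$. It is attained only at $X_v=M_v$, and it is $-\infty$ if $M_v$ is singular. This proves everything except the last inequality. For that, take $g(w)=Y_w^{1/2}$ and $g(v)=M_v^{1/2}$. If $aI\preceq Y_w\preceq bI$ for all $w$, then $aM_v^0\preceq M_v\preceq bM_v^0$, where $M^0_v\succ0$ is the value of $M_v$ at $Y=I$. Hence $\cond(g)^2\le C_V\,b/a$.
\end{proof}

It therefore suffices to prove Theorem \ref{main} for $e^\Phi$ and $\kappa_F$.

Let $A\in\sa$ have distinct eigenvalues $a_0<\dots<a_r$ and spectral projections $E_0,\dots,E_r$. Put $s_k=a_k-a_{k-1}$ and $\Pi_k=E_k+\dots+E_r$, so that $A=a_0+\sum_{k\ge1}s_k\Pi_k$. Then
\begin{equation}\label{ray}
F(V,e^{sA})=\sum_{i,j}e^{2s(a_j-a_i)}\|E_jVE_i\|^2+2s\sum_{k\ge1}s_k\,\sigma\cdot\rk\Pi_k.
\end{equation}
This is convex in $s$, and strictly convex unless $A\in\End(V)$. Call $W$ \emph{balanced} if the derivative at $s=0$ always vanishes, that is,
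\begin{equation}\label{balanced}
\langle A\cdot W,W\rangle+\sum_q\sigma(q)\tr A(q)=0\qquad\text{for all }A\in\sa.
\end{equation}
Expanding \eqref{balanced} shows that $V$ is geometric if and only if $V^\sigma$ is balanced, and that $\|W\|^2=N$ for balanced $W$. Since $G=K\exp(\sa)$, convexity shows that $g$ minimises $F(V,\cdot)$ if and only if $g\cdot V$ is balanced. In particular $\Phi(W)=N$ for balanced $W$.

A \emph{splitting} of $W$ is an orthogonal decomposition $W=S_1\oplus\dots\oplus S_\ell$ into stable subrepresentations. We denote its projections by $P_i\in\End(W)$, and put $e^z=\sum_ie^{z_i}P_i$ for $z\in\RR^\ell$.

\begin{lemma}\label{bal}
Let $W$ be balanced.
\begin{enumerate}[(a)]
\item $W$ has a splitting, and the summands of any splitting are balanced.
\item $\End(W)$ is closed under adjoints.
\item Every $A\in\sa\cap\End(W)$ is scalar on the summands of some splitting. Every $h\in\Aut(W)$ equals $ke^z$ for some $k\in K\cap\Aut(W)$ and some splitting. In particular $\chi(h)=1$.
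\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto a subrepresentation $U$. Taking $A=P$ in \eqref{balanced} gives $\sigma\cdot\ddim U=-\|PW(1-P)\|^2$. So $W$ is semi-stable, and if $\sigma\cdot\ddim U=0$, then $U^\perp$ is a subrepresentation too. Both summands are then balanced, and (a) follows by induction.

For $A\in\gl$ we have $\|A^*\cdot W\|^2-\|A\cdot W\|^2=\langle[A,A^*]\cdot W,W\rangle$. This vanishes by \eqref{balanced}, which proves (b).

The eigenspaces of $A\in\sa\cap\End(W)$ are mutually orthogonal subrepresentations. Their weights are non-positive with sum zero, hence are all zero. Splitting each eigenspace gives the first claim of (c). For the second, note that $\frac12\log(h^*h)\in\End(W)$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(2) Write $g=kb$ with $k\in K$ and $b$ block upper triangular, with diagonal blocks $b_1,b_2$. Then $F(V,g)$ is the sum of $F(V_1,b_1)$, $F(V_2,b_2)$, and the squared norm of the off-diagonal block of $b\cdot V$. Multiplying $b$ on the left by $\operatorname{diag}(s,1)$ does not change $\chi$, and it multiplies that block by $s$. Letting $s\to0$ gives
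\begin{equation}\label{additive}
\Phi(V)=\Phi(V_1)+\Phi(V_2).
\end{equation}
Since $N$ is additive too, (2) follows.

(3) Let $V$ be stable and let $A\in\sa$ be non-scalar. If $E_jVE_i\ne0$ for some $j>i$, then \eqref{ray} grows exponentially. Otherwise each $1-\Pi_k$ projects onto a proper non-zero subrepresentation, so $\sigma\cdot\rk\Pi_k>0$. In both cases $F(V,e^{sA})\to\infty$ as $s\to\infty$. Scalars do not affect $F$, so we may restrict $A$ to their orthogonal complement. By convexity along rays and compactness of the unit sphere, $F(V,e^A)>F(V,1)$ outside a ball of that complement. So the minimum is attained, and $V$ is isomorphic to a balanced representation.

Taking direct sums, the same holds for polystable $V$. The converse is Lemma \ref{bal}(a). The minimisers of $F(V^\sigma,\cdot)$ are exactly the elements of $\G(V)$, so the remaining claims follow from Lemma \ref{compare} and \eqref{cocycle}.

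(1) If $V$ is semi-stable, apply \eqref{additive} and (3) to a Jordan--H\"older filtration. If a subrepresentation $U$ has $\sigma\cdot\ddim U>0$, let $g_s$ be $s$ on $U$ and $1$ on $U^\perp$. Then $F(V,g_s)\to-\infty$ as $s\to0$.

(4) We may assume that $V$ is polystable. Fix $g\in\G(V)$ and put $W=g\cdot V^\sigma$. By the strict convexity in \eqref{ray}, $\G(V)$ consists of the elements $g'=ke^Ag$ with $k\in K$ and $A\in\sa\cap\End(W)$. By Lemma \ref{compare}, the extremiser attached to $g'$ determines $g'^*g'=g^*e^{2A}g$, compatibly with scaling. So uniqueness up to scaling means that $\sa\cap\End(W)$ consists of scalars. By Lemma \ref{bal}, this holds exactly when $W$ is stable.
\end{proof}

\section{A local model at a polystable representation}
Fix a balanced $W$. Let $H=\Aut(W)$, and put
$$
\NN=(\gl\cdot W)^\perp\subset\rep(Q,\dd),\qquad\varphi(x)=\Phi(W+x)-N\quad(x\in\NN).
$$
By Lemma \ref{bal}, $H$ preserves $\NN$ and $\varphi$ is $H$-invariant. Taking $A$ to be the identity at the sinks and zero at the sources shows that $W\in\gl\cdot W$. Hence $W\perp\NN$.

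Given a splitting, write $x_{ij}=P_jxP_i$ for the block of $x$ from $S_i$ to $S_j$. The element $e^z$ multiplies $x_{ij}$ by $e^{z_j-z_i}$. Both $\gl\cdot W$ and $\NN$ are the direct sums of their blocks. On the $(i,j)$ block, the map $A\mapsto A\cdot W$ has kernel $\Hom(S_i,S_j)$ and cokernel $\Ext^1(S_i,S_j)$, by the standard description of these groups \cite{Rin76}. Thus
\begin{equation}\label{ext}
\NN_{ij}\cong\Ext^1(S_i,S_j).
\end{equation}
In particular, the off-diagonal blocks of elements of $\NN$ are supported on the edges of $\Gamma(W)$.

\begin{lemma}\label{slice}
\begin{enumerate}[(a)]
\item Every $V$ near $W$ can be written as $e^A\cdot(W+x)$, where $A\in\gl$ and $x\in\NN$ depend real-analytically on $V$ and vanish at $V=W$. Then $\Phi(V)=N+\varphi(x)-2\log\chi(e^A)$.
\item For every semi-stable $V$ there is a balanced $W$ such that $V\cong W+x$ for arbitrarily small $x\in\NN$ with $\varphi(x)=0$.
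\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the inverse function theorem to $(A,x)\mapsto e^A\cdot(W+x)$ on $\End(W)^\perp\times\NN$.

For (b), choose bases adapted to a Jordan--H\"older filtration, so that $V=W+x$ with $W=\bigoplus_iS_i$ balanced and $x_{ij}=0$ for $i\le j$. Suppose that $A\in\gl$ has only blocks with $i-j=p\geq1$. Acting by $1+A$ leaves the blocks of $V$ with $i-j<p$ unchanged, and adds $A\cdot W$ to those with $i-j=p$. Doing this for $p=1,\dots,\ell-1$ in turn, we arrange that $x\in\NN$. Acting by $e^z$ with $z_i=si$ and $s\to\infty$ makes $x$ as small as we like. Finally $\varphi(x)=0$ by \eqref{additive}.
\end{proof}

The next result reduces the minimisation over $G$ to one over $H$. Its proof uses a local form of Mostow's decomposition \cite{Mos55}, which we verify directly.

\begin{prop}\label{model}
There are $\rho,C_0>0$ and a real-analytic, $(K\cap H)$-invariant function $\psi$ on $B=\{y\in\NN\mid\|y\|<\rho\}$, with $\psi(0)=0$, $\nabla\psi(0)=0$ and $I\preceq\nabla^2\psi\preceq3I$, such that the following hold.
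\begin{enumerate}[(a)]
\item For $y\in B$ there is $Z\in\sa$ with $\|Z\|\le1$ and $F(W+y,e^Z)=N+\psi(y)$. Hence $\varphi(x)\le\psi(h\cdot x)$ whenever $h\in H$ and $h\cdot x\in B$.
\item Let $x\in\NN$ be small enough, and suppose that $F(W+x,g)\le F(W+x,1)$. Then there are a splitting of $W$ and $z\in\RR^\ell$ such that
$$
\|e^z\cdot x\|\le C_0\|x\|,\qquad\cond(e^z)\le C_0\cond(g),\qquad N+\psi(e^z\cdot x)\le F(W+x,g).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\qq$ be the orthogonal complement of $\sa\cap\End(W)$ in $\sa$. Put $f(y,Z)=F(W+y,e^Z)-N$ for $(y,Z)\in\NN\times\qq$. By \eqref{balanced} and the orthogonality of $y$ to $W$ and $Z\cdot W$,
$$
f(y,Z)=\|y\|^2+2\|Z\cdot W\|^2+O\big((\|y\|+\|Z\|)^3\big).
$$
The quadratic part is positive definite. Choose $r,b\in(0,1]$ such that, for $\|y\|,\|Z\|\le r$, the function $f$ is strictly convex in $Z$ and
$$
f(y,Z)\ge b(\|y\|^2+\|Z\|^2).
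$$
The map $K\times\qq\times H\to G$, $(k,Z,h)\mapsto ke^Zh$, is a submersion at $(1,0,1)$. By equivariance, after decreasing $r$ it is a submersion wherever $\|Z\|\le r$.

Put $\psi(y)=\min_{\|Z\|\le r}f(y,Z)$. This is $(K\cap H)$-invariant. By the implicit function theorem, for small $y$ the minimiser is analytic in $y$ and is $O(\|y\|^2)$. So $\psi$ is analytic near $0$, and $\psi(y)=\|y\|^2+O(\|y\|^3)$. A small enough $\rho\le r$ gives the Hessian bounds and (a).

For (b), assume that $\|x\|^2<b\rho^2$. Since $H$ fixes $W$ and $\chi(H)=1$, we have $F(W+x,ke^Zh)=N+f(h\cdot x,Z)$. The set
$$
\Omega=\{ke^Zh\mid k\in K,\ Z\in\qq,\ h\in H,\ \|Z\|^2+\|h\cdot x\|^2<\rho^2\}
$$
is open and contains $1$. Since $K$ is compact and $H$ is closed in $G$, each boundary point of $\Omega$ in $G$ has the form $ke^Zh$ with $\|Z\|^2+\|h\cdot x\|^2=\rho^2$. At such a point,
$$
F(W+x,\cdot)\ge N+b\rho^2>N+\|x\|^2=F(W+x,1).
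$$
Write $g=k_0e^A$ with $k_0\in K$ and $A\in\sa$. By convexity, $F(W+x,e^{sA})\le F(W+x,1)$ for $0\le s\le1$. This path therefore never meets the boundary of $\Omega$, and so $g=ke^Zh\in\Omega$. It follows that $b\|h\cdot x\|^2\le f(h\cdot x,Z)\le\|x\|^2$, that $\psi(h\cdot x)\le f(h\cdot x,Z)$, and that $\cond(h)\le e^2\cond(g)$. By Lemma \ref{bal}(c), we may replace $h$ by some $e^z$.
\end{proof}

Fix a splitting. Given a partition of $[\ell]$, write $y=y^\circ+y^\times$, where $y^\times$ consists of the blocks joining different parts. For $J\subset[\ell]$, let $y^{\rm in}$ consist of the blocks $y_{ij}$ with $i\notin J$, $j\in J$, and let $y^{\rm out}$ consist of those with $i\in J$, $j\notin J$.

\begin{lemma}\label{cut}
\begin{enumerate}[(a)]
\item For every partition and every $y\in B$,
$$
\tfrac12\|y^\times\|^2\le\psi(y)-\psi(y^\circ)\le\tfrac32\|y^\times\|^2,\qquad\|(\nabla\psi(y))^\times\|\le3\|y^\times\|.
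$$
\item Let $y\in H\cdot x$ satisfy $\|y\|<\rho/2$ and $\psi(y)\le\varphi(x)+\eta$. Then for every $J\subset[\ell]$,
$$
\|y^{\rm in}\|^2\le44\|y^{\rm out}\|^2+8\eta.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the elements of $K\cap H$ that act by a sign on each part. They fix $y^\circ$, hence also $\nabla\psi(y^\circ)$. So $(\nabla\psi(y^\circ))^\times=0$, and the claims follow from the Hessian bounds.

(b) Use the partition into $J$ and its complement, and put $a=\|y^{\rm in}\|^2$ and $b=\|y^{\rm out}\|^2$. The element of $H$ equal to $\frac12$ on $J$ and $1$ elsewhere sends $y$ to $y^\circ+\frac12y^{\rm in}+2y^{\rm out}\in B$. By (a) and Proposition \ref{model}(a),
$$
\psi(y^\circ)+\tfrac12(a+b)-\eta\le\varphi(x)\le\psi(y^\circ)+\tfrac32\big(\tfrac14a+4b\big).
$$
Rearranging gives the claim.
\end{proof}

\section{Near-extremisers and regularity on the semi-stable locus}
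We keep the notation of the previous section. The uniform upper bounds in Theorem \ref{main} all come from the following result.

\begin{prop}\label{key}
Let $W$ be balanced and put $\bar c=\max\{c(W),2\}$. There are $r,t_0,C>0$ with the following property. For every $x\in\NN$ with $\|x\|\le r$ and every $0<t\le t_0$, there is $h\in H$ with $\cond(h)\le t^{1-\lambda(W)}$ such that
$$
h\cdot x'\in B\quad\text{and}\quad\psi(h\cdot x')\le\varphi(x)+Ct^2\qquad\text{for all }x'\in\NN\text{ with }\|x'-x\|\le t^{\bar c}.
$$
\end{prop}

\begin{proof}
Take $r\le1$ so small that Proposition \ref{model}(b) applies and $C_0r\le\rho/4$. Apply it to some $g$ with $F(W+x,g)\le\min\{F(W+x,1),\Phi(W+x)+t^2\}$. We obtain a splitting and $z\in\RR^\ell$ such that $y=e^z\cdot x$ satisfies
$$
\|y\|\le\rho/4,\qquad\psi(y)\le\varphi(x)+t^2.
$$
The splitting depends on $x$ and $t$, but the constants below depend only on $\ell$ and $\rho$. We take $t_0<1$ small and put $\theta=\log(1/t)$.

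\smallskip
\noindent\textbf{Step 1: construction of $h$.} Give each edge $i\to j$ of $\Gamma(W)$ the weight
$$
\omega_{ij}=\max\big\{-\theta,\ \min\{z_j-z_i,\ (\bar c-1)\theta\}\big\}.
$$
Every cycle has non-negative total weight. Indeed, if one of its edges has weight $(\bar c-1)\theta$, then there are at most $\bar c-1$ others, each of weight at least $-\theta$. Otherwise $\omega_{ij}\ge z_j-z_i$ on all its edges, and these differences sum to zero.

Let $z'_j$ be the least weight of a path ending at $j$, the trivial path included. As there are no negative cycles, this is also the least weight of a walk ending at $j$. Hence
\begin{equation}\label{potential}
-(\lambda(W)-1)\theta\le z'_j\le0,\qquad z'_j-z'_i\le\omega_{ij}\quad\text{for every edge }i\to j.
\end{equation}
Put $h=e^{z'}$ and $y'=h\cdot x$. Then $\cond(h)\le t^{1-\lambda(W)}$.

\smallskip
\noindent\textbf{Step 2: $\psi(y')\le\varphi(x)+Ct^2$.} Call an edge $i\to j$ \emph{heavy} if $z_j-z_i\ge-\theta$. Partition $[\ell]$ into the strongly connected components of the graph of heavy edges.

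On a cycle of heavy edges the differences $z_j-z_i$ sum to zero, so each is at most $(\bar c-1)\theta$. Thus $\omega_{ij}=z_j-z_i$ on that cycle. Summing \eqref{potential} around it forces $z'_j-z'_i=z_j-z_i$ on each of its edges. So $z'-z$ is constant on each part, and $(y')^\circ=y^\circ$.

Now let $i\to j$ be an edge joining different parts. If it is not heavy, then $\|y_{ij}\|\le t$. If it is heavy, let $J$ be the set of vertices reachable from $j$ along heavy edges, including $j$. Then $i\notin J$, and no heavy edge leaves $J$, so $\|y^{\rm out}\|\le t$. Lemma \ref{cut}(b) gives $\|y_{ij}\|\le\|y^{\rm in}\|\le Ct$.

Since $\omega_{ij}\le\max\{z_j-z_i,-\theta\}$, in both cases $\|y'_{ij}\|\le\max\{\|y_{ij}\|,t\}\le Ct$. Thus $\|(y')^\times\|\le Ct$, and $\|y'\|<\rho/3$ if $t_0$ is small. By Lemma \ref{cut}(a),
$$
\psi(y')\le\psi(y^\circ)+Ct^2\le\psi(y)+Ct^2\le\varphi(x)+Ct^2.
$$

\smallskip
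\noindent\textbf{Step 3: the perturbation.} Put $\xi_{ij}=e^{z'_j-z'_i}$. By \eqref{potential}, $\xi_{ij}\le t^{1-\bar c}$ on every edge. We claim that
\begin{equation}\label{gradient}
\xi_{ij}\,\|(\nabla\psi(y'))_{ij}\|\le Ct^{2-\bar c}\qquad\text{if $i\to j$ is an edge or $i=j$.}
\end{equation}
If $\xi_{ij}\le1$, this holds because $\|\nabla\psi\|\le3\rho$ and $\bar c\ge2$.

Otherwise, write $\xi_{ij}=u^{1-\bar c}$ with $t\le u<1$. Let $J$ be the set of vertices reachable from $j$, including $j$, along edges on which $\xi>u$. If $i\in J$, then $i\to j$ lies on a cycle whose other edges, at most $\bar c-1$ in number, all have $\xi>u$. The product of $\xi$ around this cycle would exceed $1$, whereas it equals $1$. So $i\notin J$.

Every edge leaving $J$ has $\xi\le u$, so $\|(y')^{\rm out}\|\le u$. By Step 2 and Lemma \ref{cut}(b), $\|(y')^{\rm in}\|\le C(u+t)\le Cu$. Lemma \ref{cut}(a), for the partition into $J$ and its complement, now gives $\|(\nabla\psi(y'))_{ij}\|\le Cu$. The left side of \eqref{gradient} is therefore at most $Cu^{2-\bar c}\le Ct^{2-\bar c}$, as claimed.

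Finally, let $E=x'-x\in\NN$ have norm at most $t^{\bar c}$. Then $\|h\cdot E\|\le t$, so $h\cdot x'\in B$. By Taylor's formula, \eqref{gradient} and Step 2,
$$
\psi(h\cdot x')\le\psi(y')+\sum_{i,j}\xi_{ij}\|(\nabla\psi(y'))_{ij}\|\,\|E_{ij}\|+\tfrac32t^2\le\varphi(x)+Ct^2.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{main}(3)}
By \eqref{cocycle} we may assume that $W$ is balanced. By Lemma \ref{slice}(a), it suffices to study $\varphi$ near $0$.

Suppose that $c(W)=1$, and fix a splitting. As $\Gamma(W)$ has no cycles, the summands can be ordered so that $W+x$ is block triangular for all $x\in\NN$. Then $\Phi(W+x)=\sum_i\Phi(S_i+x_{ii})$ by \eqref{additive}. So we may assume that $W$ is stable. In that case every $e^z$ is a scalar, and Proposition \ref{model} gives $\varphi=\psi$ near $0$. This function is analytic.

Suppose now that $k=c(W)\ge2$. For distinct $x,x'$ near $0$, apply Proposition \ref{key} with $t=\|x-x'\|^{1/k}$. Together with Proposition \ref{model}(a), it gives
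$$
\varphi(x')\le\varphi(x)+C\|x-x'\|^{2/k}.
$$
Exchanging $x$ and $x'$ proves H\"older continuity.

For optimality, fix a splitting in which $1\to2\to\dots\to k\to1$ is a cycle, and read indices modulo $k$. By \eqref{ext} there are unit vectors $u_i\in\NN_{i,i+1}$. Put $u=\sum_iu_i$. If $A\in\sa\cap\End(W)$, then $P_iAP_i=a_iP_i$ for some $a_i\in\RR$, because $S_i$ is stable. Distinct $u_i$ have orthogonal domains and orthogonal targets, so
$$
\langle A\cdot u,u\rangle=\sum_{i=1}^k(a_{i+1}-a_i)=0.
$$
The function $s\mapsto\|e^{sA}\cdot u\|^2$ is convex, so it is minimal at $s=0$. Hence $\|h\cdot u\|\ge\|u\|$ for all $h\in H$. Since $\psi(y)\ge\frac12\|y\|^2$, Proposition \ref{model}(b) yields $\varphi(\tau u)\ge\frac k2\tau^2\ge\tau^2$ for small $\tau>0$. The same holds with $u_k$ replaced by $-u_k$.

Fix an arbitrarily small $\eta>0$, and let $x(s)=\eta(u_1+\dots+u_{k-1})+su_k$. The representation $W+x(0)$ is block triangular, so $\varphi(x(0))=0$. For $s\ne0$, a suitable $e^z$ moves $x(s)$ to $\tau(u_1+\dots+u_{k-1}\pm u_k)$, where $\tau^k=\eta^{k-1}|s|$. Therefore
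$$
\varphi(x(s))-\varphi(x(0))\ge\big(\eta^{k-1}|s|\big)^{2/k}\qquad\text{for all small }s\in\RR.
$$
This excludes both differentiability and any exponent larger than $2/k$.

By Lemma \ref{slice}(b), every semi-stable representation can be moved by an element of $G$ into any neighbourhood of some balanced one. Hence $\rep^{ss}$ is open, and the last assertion of (3) follows from \eqref{cocycle}. \qed

\subsection{Proof of Theorem \ref{main}(1)}
Put $L=L(V)$. As $\kappa_F\geq1$ is non-increasing in $\delta$, only small $\delta$ matter.

For the upper bound, choose bases adapted to a filtration of length $L$ with polystable quotients. We may assume that $V$ is block upper triangular with balanced diagonal blocks, so that $\Phi(V)=N$. Let $g$ act on the $p$-th block by $t^{-p}$, where $0<t\le1$. Then $\chi(g)=1$, $\cond(g)=t^{1-L}$ and $F(V,g)=N+O(t^2)$. Take $t^2$ comparable to $\delta$.

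For the lower bound we may assume that $L\ge2$. By Lemma \ref{slice}(b) we may also assume that $V=W+x$, with $x\in\NN$ small and non-zero and $\varphi(x)=0$. If the bound fails, there are $\delta_n\to0$ and $g_n\in G$ with
$$
F(V,g_n)\le N+\delta_n,\qquad\delta_n^{L-1}\cond(g_n)^2\to0.
$$
Put $\theta_n=\frac12\log(1/\delta_n)$. For large $n$ we have $\delta_n\le\|x\|^2$. Proposition \ref{model}(b) then provides splittings, with projections $P_i^n$, and vectors $z^n$ such that
\begin{equation}\label{spread}
\|e^{z^n}\cdot x\|^2\le2\delta_n,\qquad\max_iz_i^n-\min_iz_i^n-(L-1)\theta_n\to-\infty.
\end{equation}
After passing to a subsequence, $P_i^n\to P_i$. The limits are mutually orthogonal projections in $\End(W)$ with sum $1$.

Write $i\rightsquigarrow j$ if $P_jxP_i\ne0$, allowing $i=j$. In that case the first part of \eqref{spread} gives $z_i^n-z_j^n\ge\theta_n-O(1)$. By the second part, there is no $\rightsquigarrow$-chain of $L-1$ steps. Let $U_p$ be the sum of the images of those $P_i$ for which no chain of $p$ steps starts at $i$. Then $U_0=0$, the space $U_{L-1}$ is everything, $W$ preserves each $U_p$, and $x$ maps $U_p$ into $U_{p-1}$. So the $U_p$ filter $V$, with quotients that are direct summands of $W$. This gives $L(V)\le L-1$, a contradiction. \qed

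\subsection{Proof of Theorem \ref{main}(2)}
Proposition \ref{key} with $x'=x$, together with Proposition \ref{model}(a), gives $g=e^Zh$ such that
$$
F(W+x,g)\le\Phi(W+x)+Ct^2,\qquad\cond(g)\le e^2t^{1-\lambda}.
$$
So $\kappa_F(W+x,\delta)\le C\delta^{1-\lambda}$, uniformly for small $x\in\NN$. By Lemma \ref{slice}, the same bound holds near each point of $\rep^{ss}$, hence on compact subsets. Comparing with part (1) shows that $L(V)\le\lambda$ for all $V\in\rep^{ss}$.

Conversely, take a balanced $W$ and a splitting in which $\lambda\to\dots\to2\to1$ is a path. Let $x$ be a sum of non-zero elements of $\NN_{i+1,i}$, one for each $1\le i<\lambda$. Then $W+x$ is semi-stable. It has a direct summand $U$ with the composition series $U_i=S_1\oplus\dots\oplus S_i$, $i\le\lambda$. By \eqref{ext}, each $U_{i+1}/U_{i-1}$ is a non-split extension.

If $S\ne U_1$ were a stable subrepresentation of $U$, take $i\geq1$ minimal with $S\subset U_{i+1}$. Then $S$ would map isomorphically onto $U_{i+1}/U_i$, splitting $U_{i+1}/U_{i-1}$. So $U_1$ is the only stable subrepresentation of $U$. The same argument applies to each $U/U_i$. Hence $L(W+x)\ge L(U)=\lambda$. \qed

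\section{The capacity near the unstable locus}
We now let $V$ approach the boundary of $\rep^{ss}$. The next lemma moves $V$ back into a fixed compact set, at a cost measured by $\gamma$.

\begin{lemma}\label{boundary}
For every $R>0$ there are $R_1>0$ and a compact set $\KK\subset\rep^{ss}$ with the following property. For each $V\in\rep^{ss}$ with $\|V\|\le R$ there is $A\in\sa$ such that
$$
e^A\cdot V\in\KK,\qquad\chi(e^A)\le\cond(e^A)^{-\gamma},\qquad\|e^{sA}\cdot V\|\le R_1\quad(0\le s\le1).
$$
\end{lemma}

\begin{proof}
The sets $\KK(b)=\{V\mid\|V\|\le b,\ \Phi(V)\ge-b\}$ lie in $\rep^{ss}$, and they are compact because $\Phi$ is upper semicontinuous. Choose $A_0\in\sa$ with $F(V,e^{A_0})\le\Phi(V)+1$, and put $V_1=e^{A_0}\cdot V$. By \eqref{cocycle}, and by testing the element equal to $\frac12$ at the sinks and $1$ at the sources,
$$
\|V_1\|^2-1\le\Phi(V_1)\le\tfrac14\|V_1\|^2+2N\log2.
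$$
So $V_1\in\KK(b)$ for some $b$ depending only on $N$.

Write $A_0=a_0+\sum_ks_k\Pi_k$ as in \eqref{ray}. Then $\|(1-\Pi_k)V_1\Pi_k\|\le e^{-s_k}R$. The set $\KK(b)$ and the set of orthogonal projections are compact. Hence there is $s_*$, independent of $V$, such that whenever $s_k\ge s_*$, the vector $\rk\Pi_k$ is the dimension vector of a subrepresentation of some member of $\KK(b)$. For such $k$, either $\sigma\cdot\rk\Pi_k=0$ or $\sigma\cdot\rk\Pi_k\le-\gamma$.

Let $A$ be the sum of the terms $s_k\Pi_k$ with $s_k\ge s_*$ and $\sigma\cdot\rk\Pi_k\le-\gamma$. The sum of these $s_k$ is $\log\cond(e^A)$, which gives the bound on $\chi(e^A)$.

Consider the blocks of $e^{sA}\cdot V$ between eigenspaces of $A_0$. A block that raises the eigenvalue has norm at most that of the corresponding block of $V_1$. Any other block has norm at most that of the corresponding block of $V$. So $R_1=(R^2+b^2)^{1/2}$ works.

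Finally, each omitted term has $s_k<s_*$ or $\sigma\cdot\rk\Pi_k=0$. Thus $\log\chi(e^A)-\log\chi(e^{A_0})$ is bounded independently of $V$. By \eqref{cocycle}, so is $\Phi(e^A\cdot V)-\Phi(V_1)$. Hence $e^A\cdot V$ lies in a fixed $\KK(b')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $\|V\|,\|V'\|\le R$ and $\varepsilon=\|V-V'\|$. We may assume that $\Phi(V)\ge\Phi(V')$ and that $V$ is semi-stable. Take $g=e^A$ from Lemma \ref{boundary}, and put $\mu=\cond(g)\ge1$. Since $\alpha\le2\gamma$,
$$
e^{\Phi(V)}=\chi(g)^2e^{\Phi(g\cdot V)}\le C\mu^{-2\gamma}\le C\mu^{-\alpha}.
$$
Since $\alpha\le\min\{1,2/c\}$, part (3) gives $\varepsilon_0>0$ such that $\Phi$ is H\"older continuous of exponent $\alpha$ on the closed $\varepsilon_0$-neighbourhood of $\KK$.

If $\mu\varepsilon>\varepsilon_0$, then $e^{\Phi(V)}-e^{\Phi(V')}\le C\mu^{-\alpha}\le C\varepsilon^\alpha$. Otherwise $\|g\cdot V-g\cdot V'\|\le\mu\varepsilon\le\varepsilon_0$, and
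$$
e^{\Phi(V)}-e^{\Phi(V')}\le e^{\Phi(V)}\big(\Phi(g\cdot V)-\Phi(g\cdot V')\big)\le C\mu^{-\alpha}(\mu\varepsilon)^\alpha=C\varepsilon^\alpha.
$$

It remains to prove optimality. The exponent cannot exceed $1$, since $\capa(sV)=s^{2N}\capa(V)$ for $s>0$ and so $\capa$ is not constant. By part (3) it cannot exceed $2/c$. Finally, let $V$ be semi-stable, with a subrepresentation $U$ such that $\sigma\cdot\ddim U=-\gamma$. Let $g_s$ be $s$ on $U$ and $1$ on $U^\perp$. Then $g_s\cdot V=V_0+sX$ for fixed $V_0$ and $X$, and \eqref{cocycle} gives
$$
\capa(V_0+sX)=s^{2\gamma}\capa(V)\qquad(s>0).
$$
So the exponent cannot exceed $2\gamma$.
\end{proof}

Lemma \ref{boundary} also gives near-extremisers uniformly up to the boundary, if the error is measured additively as in \cite[Theorem 1.3]{BBBCF20} and \cite{BGT25}.

\begin{prop}\label{uniform}
Put $\nu=\max\{\lambda-1,1/\gamma\}$. For every $R>0$ there is $C$ such that, for all $V\in\rep^{ss}$ with $\|V\|\le R$ and all $0<\delta\le1$, some $Y$ satisfies $\capa(V;Y)\le\capa(V)+\delta$ and $\cond(Y)\le C\delta^{-\nu}$.
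\end{prop}

\begin{proof}
By Lemma \ref{compare}, and after rescaling $\delta$, it suffices to find $g$ with $e^{F(V,g)}\le e^{\Phi(V)}+C\delta$ and $\cond(g)^2\le C\delta^{-\nu}$. Take $A$ from Lemma \ref{boundary} and put $\tau=\chi(e^A)^2\le1$.

If $\tau<\delta$, choose $s\in[0,1]$ with $\chi(e^{sA})^2=\delta$. Then $g=e^{sA}$ satisfies $e^{F(V,g)}\le e^{R_1^2}\delta$ and $\cond(g)^2\le\delta^{-1/\gamma}$.

If $\tau\ge\delta$, the uniform bound for $\kappa_F$ on $\KK$ gives a minimiser $g_1$ of $F(e^A\cdot V,\cdot)$ up to error $\delta/\tau$, with $\cond(g_1)^2\le C(\tau/\delta)^{\lambda-1}$. Put $g=g_1e^A$. Since $e^{\Phi(V)}\le C\tau$, we get $e^{F(V,g)}\le e^{\Phi(V)+\delta/\tau}\le e^{\Phi(V)}+C\delta$. Also $\cond(g)^2\le C\tau^{-\nu}(\tau/\delta)^\nu=C\delta^{-\nu}$.
\end{proof}

\section{Sharp exponents for Brascamp-Lieb constants and operator capacity}
In this section we specialise to the subspace quiver and the Kronecker quiver. Extensions are detected by the Euler form \cite{Rin76}: if $\mathbf e=\ddim S$ and $\mathbf e'=\ddim S'$, then
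\begin{equation}\label{euler}
\dim\Hom(S,S')-\dim\Ext^1(S,S')=\sum_q\mathbf e(q)\mathbf e'(q)-\sum_a\mathbf e(ta)\mathbf e'(ha).
\end{equation}
Every stable representation is non-zero at some source. Hence
\begin{equation}\label{trivial}
c\le\lambda\le\sum_{v\in Q_0^+}\dd(v).
\end{equation}

\begin{proof}[Proof of Corollary \ref{classical}]
(1) Let $Q$ have one source $v$ and one arrow to each of the sinks $w_1,\dots,w_m$. Take $\dd=(d;d_1,\dots,d_m)$ and $\sigma=(1;-p_1,\dots,-p_m)$. By \eqref{lieb}, $\bl(V,\tup)=\capa(V)^{-1/2}$. The upper bounds follow from \eqref{trivial} and Theorem \ref{main}.

Now let $d_j=1$ and $p_j=d/m<1$. Put $k=\gcd(d,m)$, $d'=d/k$ and $m'=m/k$. The dimension at $v$ of any stable representation is a positive multiple of $d'$, so $c\le\lambda\le k$.

Divide the sinks into $k$ groups of size $m'$. Let $S_i$ be supported on $v$ and the $i$-th group, and be given by $m'$ linear forms in general position on $\RR^{d'}$. A subspace of dimension $u$, with $0<u<d'$, is killed by at most $d'-u$ of these forms. A subrepresentation with this subspace at $v$ therefore has weight at most
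$$
u-\frac{d'}{m'}(m'-d'+u)=-(d'-u)\Big(1-\frac{d'}{m'}\Big)<0.
$$
The cases $u=0$ and $u=d'$ are immediate, so $S_i$ is stable. For $i\ne j$, the right side of \eqref{euler} for $(S_i,S_j)$ is $d'^2-d'm'<0$. Thus $\Gamma(S_1\oplus\dots\oplus S_k)$ is the complete directed graph, and $c=\lambda=k$.

(2) Let $Q$ have two vertices and $n^2$ parallel arrows, and take $\FF=\CC$, $\dd=(n,n)$ and $\sigma=(1,-1)$. If $T(Y)=\sum_aV(a)^*YV(a)$, then $\opcap(T)=\capa(V)$. We have $\gamma=1$. A stable representation $S$ of dimension $(1,1)$ has $\Ext^1(S,S)\ne0$ by \eqref{euler}. Considering $S^{\oplus n}$ and using \eqref{trivial}, we get $c=\lambda=n$. So $\alpha=2/n$.

The Choi matrix $J_T\succeq0$ of $T$ has size $n^2$ and depends linearly on $T$. The columns of $J_T^{1/2}$, suitably rearranged into matrices, give Kraus operators $V_T$ for $T$. The Powers--St{\o}rmer inequality \cite{PS70} states that $\|J^{1/2}-J'^{1/2}\|^2\le\tr|J-J'|$ for $J,J'\succeq0$. Hence $\|V_T-V_{T'}\|\le C\|T-T'\|^{1/2}$, and Theorem \ref{main}(4) gives the exponent $1/n$.

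For its optimality, let $X=\sum_{i<n}E_{i,i+1}$ and $E=E_{n,1}$, where the $E_{i,j}$ are the matrix units. For $s\ge0$ put
$$
T_s(Y)=Y+X^*YX+sE^*YE.
$$
For $s>0$, conjugation by a diagonal matrix turns the Kraus operators $(I,X,\sqrt s\,E)$ into $(I,\tau X,\tau E)$, where $\tau=s^{1/(2n)}$. Dividing these by $\sqrt{1+\tau^2}$ gives a geometric representation. Hence $\opcap(T_s)=(1+s^{1/n})^n$, so no larger exponent is possible.

When $\opcap(T)>0$, the bound on near-minimisers is Proposition \ref{uniform}, with $\nu=n-1$. In general, apply it to $T+\varepsilon\,\mathrm{id}$ and let $\varepsilon\to0$; after normalising $\|Y\|_{\rm op}=1$, the matrices $Y$ stay in a compact set of positive definite matrices. The exponent is optimal by Theorem \ref{main}(1) and (2), since $\lambda=n$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The exponents in Theorem \ref{main} are exact, but the multiplicative constants come from compactness and are not explicit.
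\item Theorem \ref{main}(3) gives the exact local exponent at every polystable point and on $\rep^{ss}$ as a whole. Near an individual non-polystable point, it gives only a lower bound for the exponent.
\item The exponent in Proposition \ref{uniform} is optimal when $\lambda-1\ge1/\gamma$, for instance when $\sigma$ is integral and $\lambda\ge2$. We do not claim optimality in the remaining cases.
\end{enumerate}
\end{remark}

\begin{thebibliography}{AGLOW18}

\bibitem[AF26]{AF26}
B.~Ammari and A.~Figalli, \emph{Quantitative stability without optimizers: sharp Gaussian approximation for Brascamp-Lieb inequalities}, arXiv:2612.02326.

\bibitem[AGLOW18]{AGLOW18}
Z.~Allen-Zhu, A.~Garg, Y.~Li, R.~Oliveira, and A.~Wigderson, \emph{Operator scaling via geodesically convex optimization, invariant theory and polynomial identity testing}, STOC 2018; arXiv:1804.01076.

\bibitem[ALB03]{ALB03}
J.~Adriaenssens and L.~Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra \textbf{31} (2003), 1777--1797.

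\bibitem[BBBCF20]{BBBCF20}
J.~Bennett, N.~Bez, S.~Buschenhenke, M.~G. Cowling, and T.~C. Flock, \emph{On the nonlinear Brascamp-Lieb inequality}, Duke Math. J. \textbf{169} (2020), 3291--3338.

\bibitem[BBCF17]{BBCF17}
J.~Bennett, N.~Bez, M.~G. Cowling, and T.~C. Flock, \emph{Behaviour of the Brascamp-Lieb constant}, Bull. Lond. Math. Soc. \textbf{49} (2017), 512--518.

\bibitem[BBFL18]{BBFL18}
J.~Bennett, N.~Bez, T.~C. Flock, and S.~Lee, \emph{Stability of the Brascamp-Lieb constant and applications}, Amer. J. Math. \textbf{140} (2018), 543--569.

\bibitem[BCCT08]{BCCT08}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, \emph{The Brascamp-Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

\bibitem[BGT25]{BGT25}
N.~Bez, A.~Gauvan, and H.~Tsuji, \emph{Operator capacity, the Brascamp-Lieb inequality and geometric programming}, arXiv:2508.02118.

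\bibitem[CD19]{CD19}
C.~Chindris and H.~Derksen, \emph{The capacity of quiver representations and Brascamp-Lieb constants}, arXiv:1905.04783.

\bibitem[CD26]{CD26}
C.~Chindris and H.~Derksen, \emph{Algebraicity of the Brascamp-Lieb constants}, arXiv:2603.09057.

\bibitem[HKKP23]{HKKP23}
F.~Haiden, L.~Katzarkov, M.~Kontsevich, and P.~Pandit, \emph{Semistability, modular lattices, and iterated logarithms}, J. Differential Geom. \textbf{123} (2023), 21--66.

\bibitem[Kin94]{Kin94}
A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol. 732, Springer, 1979, pp.~233--243.

\bibitem[Lie90]{Lie90}
E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

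\bibitem[Lun73]{Lun73}
D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[Mos55]{Mos55}
G.~D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. \textbf{14} (1955), 31--54.

\bibitem[PS70]{PS70}
R.~T. Powers and E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem[Rin76]{Rin76}
C.~M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\end{thebibliography}
\end{document}
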